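\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exap}[thm]{Example}
\newtheorem{quest}{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bg}{Big}
\DeclareMathOperator{\dv}{div}
\newcommand\R{\mathbb R}
\newcommand\OO{\mathcal O}
\newcommand\mult{\widehat h^1_x}

\title{Differentiability and approximation of local volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

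This paper concerns the regularity of Fulger's local volume as a function of the divisor class. We prove second order estimates for it on every birational model. We also determine its optimal regularity for all varieties of dimension at most three and for several classes in higher dimension.

Let $X$ be a normal complex variety of dimension $n\geq 2$, let $x\in X$ be a closed point, and let $\pi:X'\to X$ be proper and birational. The \textit{local volume} of a Cartier divisor $D$ on $X'$ is
$$\vol_x(D)=\limsup_{m\to\infty}\frac{h^1_x(mD)}{m^n/n!},\qquad\text{where}\quad h^1_x(D)=\dim H^1_{\{x\}}(X,\pi_*\OO_{X'}(D)).$$
The main theorem of \cite{Fu} says that $\vol_x$ induces a continuous function on $N^1(X'/X)_\R$, homogeneous of degree $n$. Its proof shows that this function is locally Lipschitz.

More is known about the volume function of a projective manifold. On the big cone it is $C^1$, by Boucksom--Favre--Jonsson \cite{BFJ1} and Lazarsfeld--Musta\c t\u a \cite{LM}, and even $C^{1,1}$, by Cao--Tosatti \cite{CT}. Boucksom, Favre and Jonsson asked in \cite{BFJ2} whether $\vol_x$ is differentiable too. Our first result needs no hypothesis on $\pi$. Fix a norm on $N^1(X'/X)_\R$.

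\begin{thmA}
\begin{enumerate}
\item[(i)] There is a constant $C$ such that, for all $\xi,\eta\in N^1(X'/X)_\R$,
$$\vol_x(\xi+\eta)+\vol_x(\xi-\eta)-2\vol_x(\xi)\leq C\,(|\xi|+|\eta|)^{n-2}|\eta|^2.$$
In particular $\vol_x$ has one-sided directional derivatives everywhere and is twice differentiable almost everywhere.
\item[(ii)] Let $Z$ be a real combination of Cartier divisors supported on $\pi^{-1}(x)$. The derivative $\frac{d}{ds}\big|_{s=0}\vol_x(\xi+sZ)$ exists for every $\xi\in N^1(X'/X)_\R$, and it is a locally Lipschitz function of $\xi$.
\end{enumerate}
\end{thmA}

We compute the derivative in (ii) in terms of restricted volumes. This gives an integral formula for $\vol_x$ and a description of its vanishing locus, as asked for in \cite[Question 8]{Fu}. Our second result treats all directions.

\begin{thmB}
Assume one of the following.
\begin{enumerate}
\item[(a)] $n\leq 3$.
\item[(b)] $n=4$ and $X$ has rational singularities in codimension two, for instance $X$ is smooth.
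\item[(c)] Over the complement of a closed subset of $X$ of dimension at most one, $\pi$ is an isomorphism, or is of Fano type.
\item[(d)] $X=\Spec\bigoplus_{k\geq0}R_k$ with $R_0=\mathbb C$, the point $x$ is the vertex, and the $\mathbb C^*$-action lifts to $X'$.
\end{enumerate}
Then $\vol_x$ is differentiable on all of $N^1(X'/X)_\R$, and for some constant $C$,
$$|d\vol_x(\xi)-d\vol_x(\xi')|\leq C\max(|\xi|,|\xi'|)^{n-2}|\xi-\xi'|.$$
For arbitrary $\pi$, the function $\vol_x$ is $C^{1,1}$ on the $\pi$-ample cone.
\end{thmB}

This regularity is optimal. In every dimension, $\vol_x$ can fail to be twice differentiable at a class of positive volume (Example \ref{sharp}). Outside the situations covered by Theorems A, B and \ref{fg}, we do not settle the question of \cite{BFJ2}.

When $\pi$ is an isomorphism outside $x$, the local volume is locally a difference of two volumes on a projective completion, and \cite{CT} applies. In general we only have
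$$\vol_x(\xi)=\lim_{t\to\infty}\big(\vol(\xi+Z+tH)-\vol(\xi+tH)\big),$$
where $Z$ is a large divisor over $x$ and $H$ is pulled back from an ample divisor on a completion of $X$. The global estimates for the two terms grow with $t$. A linear regularity bound for the sheaves $\pi_*\OO(mD)$ would let us fix $t$; see \cite[Rem.~1.29]{Fu}. But such bounds fail already for symbolic powers \cite{R1,R2}. We instead deduce from the log-concavity of restricted volumes an inequality that is uniform in $t$. As in \cite{CT}, upper bounds for second derivatives come from log-concavity. For the lower bounds in (a)--(c), we fiber $X$ over a line and apply the upper bounds to the other components of the fiber through $x$. Related differentiability results for density functions of graded ideals appear in \cite{DT}.

The dependence on $t$ also matters for local Fujita approximation. For a fractional ideal $I$ put
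$$\mult(I)=\limsup_{k\to\infty}\frac{\dim H^1_{\{x\}}(I^k)}{k^n/n!}.$$
For an ideal this is the epsilon multiplicity. By \cite[Thm.~1.34]{Fu}, the numbers $\mult(\pi_*\OO(pD))/p^n$ converge to $\vol_x(D)$ if the sheaves $\pi_*\OO(pD)$ are the powers of a line bundle away from $x$. Question 6 of \cite{Fu} asks whether this hypothesis can be dropped. Other limit formulas for epsilon multiplicities have since been proved in \cite{CL,Sa}. The answer to Fulger's question, however, is negative.

\begin{thmC}
For every $n\geq4$ there are a normal variety $X$ of dimension $n$, a point $x$, a resolution $\pi:X'\to X$, a divisor $D$ on $X'$ and a constant $c>0$ such that
$$\vol_x(D)=0\qquad\text{and}\qquad\frac{\mult(\pi_*\OO_{X'}(pD))}{p^n}\geq c\,p^{\,n-4}\quad\text{for all }p\geq3.$$
\end{thmC}

Section one establishes the estimates for differences of volumes along a fiber of an arbitrary morphism. Section two applies them to prove Theorems A and B. Theorem C is proved in section three, which is independent of the first two. Section four records what remains open.

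\section*{Notation and conventions}
\addcontentsline{toc}{section}{Notation and conventions}

The ground field is $\mathbb C$. Statement numbers for \cite{Fu} refer to its first arXiv version. A projective morphism is \textit{of Fano type} if its source carries a klt pair with relatively ample $-(K+\Delta)$.

\paragraph{Local volumes.} If $U$ is an affine neighborhood of $x$, then
$$h^1_x(D)=\dim H^0(\pi^{-1}(U\setminus\{x\}),D)/H^0(\pi^{-1}U,D).$$
We use freely that $\vol_x$ is local at $x$, is unchanged by pulling back to a higher model, and is continuous and $n$-homogeneous on $N^1(X'/X)_\R$. See \cite[Rem.~1.1, Cor.~1.8, Thm.~1.19, Rem.~1.21]{Fu}.

\paragraph{Restricted volumes.} Let $Y$ be smooth and projective of dimension $n\geq2$. The volume is $C^1$ on the big cone $\Bg(Y)$ by \cite[Thm.~A]{BFJ1}. For a prime divisor $G$ and a big class $\xi$ we set
$$\vol_{Y|G}(\xi)=\frac1n\,\frac d{ds}\Big|_{s=0}\vol(\xi+sG).$$
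Let $\Bg^G(Y)$ be the open convex cone of classes of $\R$-divisors $A+N$, with $A$ ample and $N$ effective not containing $G$. On this cone $\vol_{Y|G}$ is the restricted volume. There it is positive and $\vol_{Y|G}^{1/(n-1)}$ is concave. At all other big classes $\vol_{Y|G}$ vanishes. For these facts see \cite[Cor.~C, Thm.~4.9]{BFJ1} and \cite[Thms.~A, C]{ELMNP}.

A positive concave function on a half-line $[0,\infty)$ is nondecreasing. Hence $\vol_{Y|G}$ is nondecreasing in nef directions. If $A$ is a very ample prime divisor, then $\Bg^A(Y)=\Bg(Y)$, so $\vol_{Y|A}$ is nondecreasing in all effective directions.

\paragraph{Regularity of functions.} A function $\varphi$ on an open subset of a Euclidean space is \textit{semiconcave} if every point has a neighborhood on which $\varphi-C|\cdot|^2$ is concave for some $C$. It is \textit{semiconvex} if $-\varphi$ is semiconcave. It is $C^{1,1}$ if it is differentiable with locally Lipschitz differential.

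\section{Differences of volumes along a fiber}

Throughout this section, $f:Y\to T$ is a surjective morphism from a smooth projective variety of dimension $n\geq2$ onto a projective variety of positive dimension. We fix a closed point $o\in T$ and the pullback $H$ of a very ample divisor on $T$. We will need two cases: $f$ birational, and $T=\mathbb P^1$. The first subsection introduces the limits to be studied, and the second proves their regularity.

\subsection{Relative restricted volumes}

Call an $\R$-divisor \textit{vertical} if it is supported on $f^{-1}(o)$. Let $\Omega\subset N^1(Y)_\R$ be the open convex cone of classes $\xi$ such that $\xi+tH$ is big for $t\gg0$. If $E$ is a vertical prime divisor, then $H-E$ is linearly equivalent to an effective divisor. So $\Omega$ is stable under translation by vertical divisors.

For such $E$ and for $\xi\in\Omega$, define
$$\psi_E(\xi)=\lim_{t\to\infty}\vol_{Y|E}(\xi+tH).$$
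This is an increasing limit. If $A$ and $A-\xi$ are ample, it is bounded by $(A+tH)^{n-1}\cdot E=A^{n-1}\cdot E$. The function $\psi_E$ is positive exactly on the open convex cone
$$\mathcal C_E=\bigcup_{t\geq0}(\Bg^E(Y)-tH),$$
and $\psi_E^{1/(n-1)}$ is concave there. For a vertical $\R$-divisor $Z$ put
$$V_t(\xi,Z)=\vol(\xi+tH)-\vol(\xi-Z+tH),\qquad V(\xi,Z)=\lim_{t\to\infty}V_t(\xi,Z).$$
By monotone convergence, the limit exists for $Z=aE$, and
\begin{equation}\label{int}
V(\xi,aE)=n\int_0^a\psi_E(\xi-sE)\,ds.
\end{equation}
By telescoping, it exists for every $Z$, and
\begin{equation}\label{cocycle}
V(\xi,Z+Z')=V(\xi,Z)+V(\xi-Z,Z').
\end{equation}
The function $V$ is $n$-homogeneous in the pair $(\xi,Z)$. We write $V^f$ when the morphism needs to be specified.

We first show that $V$ computes asymptotic lengths. This amounts to exchanging two limits, which we do with the convex bodies of \cite{LM}.

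\begin{lem}\label{length}
Let $D$ be an integral divisor with class in $\Omega$, and let $Z$ be an effective integral vertical divisor. Then
$$V(D,Z)=\lim_{m\to\infty}\frac{n!}{m^n}\,{\rm length}\,\frac{f_*\OO_Y(mD)}{f_*\OO_Y(m(D-Z))}.$$
\end{lem}
\begin{proof}
By (\ref{cocycle}) we may assume that $Z=E$ is prime. Take $H$ to be the pullback of a hyperplane section missing $o$, and let $U\subset T$ be the affine complement of that section. For $m\geq1$,
$$M_m:=H^0(f^{-1}U,mD)=\bigcup_{t\in\mathbb N}H^0(Y,m(D+tH)).$$
Let $\nu=(\nu_1,\dots,\nu_n)$ be the valuation on sections given by an admissible flag $Y\supset E\supset\cdots$. It is compatible with this union because $H$ is disjoint from $E$. Set
$$\Gamma_m=\{\nu(s):\ 0\neq s\in M_m,\ \nu_1(s)<m\},$$
and define $\Gamma^t_m$ in the same way from $H^0(Y,m(D+tH))$.

For each $j<m$, the sections of order at least $j$ along $E$ have leading terms in the finite dimensional space $H^0(E,(mD-jE)|_E)$. The number of values of the flag valuation on a subspace of it equals the dimension of that subspace. Hence $\#\Gamma_m$ is the length in the statement, and
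$$\#\Gamma_m^t=h^0(m(D+tH))-h^0(m(D-E+tH)).$$

Choose an ample $A$ with $A-D$ and $A-D+E$ base point free. Then $mA-(mD-jE)$ is base point free for $0\leq j<m$. Multiplying by one of its sections that is nonzero at the point of the flag, we see that the last $n-1$ coordinates of any element of $\Gamma_m$ form the value of a section of $mA|_E$. Thus $\Gamma_m\subset[0,bm]^n$ for some constant $b$.

If every $\Gamma_m$ is empty, both sides of the formula vanish. Otherwise consider the graded semigroups $\Gamma^t\subset\Gamma\subset\mathbb N^{n+1}$ formed by these sets and the origin. For $t\gg0$, the divisor $D+tH$ is big and $\Gamma^t$ contains some $\gamma_0\neq0$. If $\gamma$ is in the full graded value semigroup of $D+tH$, then $\gamma+k\gamma_0\in\Gamma^t$ for $k\gg0$. The full semigroup generates $\mathbb Z^{n+1}$ by \cite[Lem.~2.2]{LM}, so $\Gamma^t$ and $\Gamma$ do as well.

By \cite[Prop.~2.1]{LM}, the ratios $\#\Gamma^t_m/m^n$ and $\#\Gamma_m/m^n$ converge to the volumes of the associated convex bodies $\Delta(\Gamma^t)$ and $\Delta(\Gamma)$. The first volume is $V_t(D,E)/n!$. Since $\Delta(\Gamma)$ is the closure of the increasing union of the $\Delta(\Gamma^t)$, its volume is $V(D,E)/n!$.
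\end{proof}

\begin{lem}\label{BM}
Let $E$ be a vertical prime divisor. The set
$$O_E=\{(\xi,a)\in\Omega\times\R_{>0}:\ V(\xi,aE)>0\}$$
is open and convex, and $V(\xi,aE)^{1/n}$ is concave on it. For every $\xi\in\Omega$ we have $(\xi,a)\in O_E$ when $a\gg0$.
\end{lem}
\begin{proof}
Consider the set of all $(\xi,a,s,u_1,\dots,u_{n-1})$ such that
$$0<s<a,\qquad\xi-sE\in\mathcal C_E,\qquad 0<u_i<\psi_E(\xi-sE)^{1/(n-1)}.$$
It is open and convex. By (\ref{int}) it projects onto $O_E$, and its fiber over $(\xi,a)$ has volume $V(\xi,aE)/n$. The Brunn--Minkowski inequality gives the concavity.

For the last claim, fix $t$ with $\xi+tH$ big. The function $s\mapsto\vol(\xi+tH-sE)$ is positive at $0$ and vanishes for large $s$. So it has nonzero derivative at some $s>0$ where it is still positive. For this $s$ we have $\xi-sE\in\mathcal C_E$.
\end{proof}

\subsection{Second order estimates}

The next proof contains the estimate that is uniform in $t$.

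\begin{prop}\label{lip}
For every vertical prime divisor $E$, the function $\psi_E$ is locally Lipschitz on all of $\Omega$.
\end{prop}
\begin{proof}
Let $A$ be a very ample prime divisor, and put $u=\vol_{Y|A}^{1/(n-1)}$. This function is concave on $\Bg(Y)$ and nondecreasing in effective directions. If $0<\varepsilon\leq a$ and $\zeta-aE$ is big, it follows that
\begin{align*}
0\leq\vol_{Y|A}(\zeta)-\vol_{Y|A}(\zeta-\varepsilon E)
&\leq(n-1)\,u(\zeta)^{n-2}\big(u(\zeta)-u(\zeta-\varepsilon E)\big)\\
&\leq(n-1)\frac\varepsilon a\,u(\zeta)^{n-2}\big(u(\zeta)-u(\zeta-aE)\big)\\
&\leq(n-1)\frac\varepsilon a\big(\vol_{Y|A}(\zeta)-\vol_{Y|A}(\zeta-aE)\big).
\end{align*}
Take $\zeta=\xi+tH+\tau A$ with $\xi\in\Omega$ and $t\gg0$, and integrate over $0\leq\tau\leq\delta$. We obtain
$$0\leq V_t(\xi+\delta A,\varepsilon E)-V_t(\xi,\varepsilon E)\leq(n-1)\frac\varepsilon a\big(V_t(\xi+\delta A,aE)-V_t(\xi,aE)\big).$$
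Divide by $n\varepsilon$, let $\varepsilon\to0$, and then let $t\to\infty$. This gives
\begin{equation}\label{key}
0\leq\psi_E(\xi+\delta A)-\psi_E(\xi)\leq\frac{n-1}{na}\big(V(\xi+\delta A,aE)-V(\xi,aE)\big).
\end{equation}
Given $\xi_0\in\Omega$, choose $a$ with $(\xi_0,a)\in O_E$. By Lemma \ref{BM}, the function $V(\cdot,aE)$ is Lipschitz near $\xi_0$. So the right side of (\ref{key}) is $O(\delta)$, uniformly for $\xi$ near $\xi_0$. Now let $A$ run through a basis of $N^1(Y)_\R$.
\end{proof}

In particular $V$ is continuous in $(\xi,Z)$, by (\ref{int}) and (\ref{cocycle}).

\begin{prop}\label{semi}
If $Z$ is effective and vertical, then $V(\cdot,Z)$ is semiconcave on $\Omega$.
\end{prop}
\begin{proof}
By (\ref{cocycle}) we may take $Z=aE$ with $E$ prime and $a>0$. Write $L(\xi,b)=V(\xi,bE)$. Lemma \ref{BM} gives semiconcavity where $L(\cdot,a)$ is positive. We need a constant that stays bounded near its zeros.

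Fix $\xi_0\in\Omega$. Choose $b>a$ and $r>0$ such that $(\xi,b)\in O_E$ whenever $|\xi-\xi_0|\leq2r$. Let $B$ be the open ball of radius $r$ about $\xi_0$. Take $\xi\in B$ with $L(\xi,a)>0$, and set
$$\ell=L(\xi,a)^{1/n},\qquad\psi=\psi_E(\xi-aE).$$
Let $(p,q)\in N^1(Y)_\R^*\times\R$ be any supergradient of the concave function $L^{1/n}$ at $(\xi,a)$. By (\ref{int}), $q=\ell^{1-n}\psi$.

By Proposition \ref{lip} there is a constant $C_1$, independent of $\xi\in B$, such that $s\mapsto\psi_E(\xi-sE)$ is $C_1$-Lipschitz and bounded by $C_1a$ on $[0,a]$. Integrating it over $[a-\psi/C_1,a]$ gives $\ell^n\geq n\psi^2/(2C_1)$. Hence
$$\ell^{n-2}q^2=\psi^2/\ell^n\leq C_1.$$
For $|\eta|=r$ we have $0<L(\xi+\eta,b)^{1/n}\leq\ell+p(\eta)+q(b-a)$, and so $r|p|\leq\ell+q(b-a)$. As $\ell$ is bounded on $B$, we conclude that
\begin{equation}\label{grad}
\ell^{n-2}|p|^2\leq C_2,
\end{equation}
with $C_2$ independent of $\xi\in B$ and of the supergradient.

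For a unit vector $\eta$ and small $s$ we have $L(\xi\pm s\eta,a)\leq(\ell\pm s\,p(\eta))^n$. Therefore
\begin{equation}\label{schwarz}
\limsup_{s\to0}\frac{L(\xi+s\eta,a)+L(\xi-s\eta,a)-2L(\xi,a)}{s^2}\leq n(n-1)C_2.
\end{equation}
By (\ref{grad}), the continuous function $L(\cdot,a)^{1/2}$ is locally Lipschitz with constant $\frac n2\sqrt{C_2}$ on the part of $B$ where it is positive. It is then Lipschitz with this constant on all of $B$. So $L(\xi\pm s\eta,a)\leq n^2C_2s^2/4$ at a zero $\xi\in B$, and (\ref{schwarz}) holds there too.

By Schwarz's criterion, a continuous function of one variable whose upper symmetric second derivative is everywhere nonpositive is concave. Applied on each line, this shows that $L(\cdot,a)-\binom n2C_2|\cdot|^2$ is concave on $B$.
\end{proof}

Once semiconcavity is known, lower bounds are needed only along a basis.

\begin{lem}\label{calc}
Let $\varphi$ be semiconcave on an open subset of $\R^\rho$, and let $e_1,\dots,e_\rho$ be a basis. Suppose that, locally uniformly in $\xi$ and for small $s$,
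$$\varphi(\xi+se_i)+\varphi(\xi-se_i)-2\varphi(\xi)\geq-Cs^2\qquad(1\leq i\leq\rho).$$
Then $\varphi$ is $C^{1,1}$. This applies in particular if $\varphi$ is also semiconvex.
\end{lem}
\begin{proof}
Work locally, in the coordinates given by the basis, and enlarge $C$ if necessary. For any mollification $\varphi_\varepsilon$, the matrix $C\cdot{\rm Id}-{\rm Hess}\,\varphi_\varepsilon$ is positive semidefinite with diagonal entries at most $2C$. So the Hessians are bounded independently of $\varepsilon$.
\end{proof}

\begin{prop}\label{curve}
Suppose that $T=\mathbb P^1$. If $Z$ is effective and vertical, then $V(\cdot,Z)$ is $C^{1,1}$ on $\Omega$.
\end{prop}
\begin{proof}
We may take $H$ to be the vertical divisor $F=f^*o$. Taking Ces\`aro means in the definition of $V$ gives
$$V(\xi,F)=\lim_{t\to\infty}\frac{\vol(\xi+tF)}t.$$
Let $A$ be a very ample prime divisor. Since $\vol_{Y|A}$ is nondecreasing in the direction $A$, the volume is convex in that direction on the big cone. So $V(\cdot,F)$ is convex in that direction too. By Proposition \ref{semi} and Lemma \ref{calc}, $V(\cdot,F)$ is $C^{1,1}$.

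Choose a positive integer $N$ with $NF\geq Z$. The function $V$ is unchanged when $\xi$ is translated by $F$, so (\ref{cocycle}) yields
$$V(\xi,Z)=N\cdot V(\xi,F)-V(\xi-Z,NF-Z).$$
By Proposition \ref{semi}, the left side is semiconcave and the right side is semiconvex.
\end{proof}

\section{Regularity of local volumes}

We return to $\pi:X'\to X$. The first subsection proves Theorem A. The next two prove Theorem B, and the last shows that it is sharp.

We may assume that $X$ is affine. By Chow's lemma and resolution of singularities, there is a smooth $Y^\circ$, projective and birational over $X$, which dominates $X'$ and whose fiber over $x$ is a divisor. Let $E=\sum_iE_i$ be the reduced fiber, with components $E_i$. Extend $Y^\circ\to X$ to a morphism $f:Y\to\overline X$, where $Y$ is smooth and projective and $\overline X$ is a normal projective completion of $X$.

We apply section one to $f$ with $o=x$. Here $\Omega=N^1(Y)_\R$, because $H$ is big. The restriction map $N^1(Y)_\R\to N^1(Y^\circ/X)_\R$ is surjective, and we regard $\vol_x$ as a function on either space. The original function on $N^1(X'/X)_\R$ is obtained from it by composing with a linear map, so it inherits all the regularity properties below.

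\subsection{Derivatives and vanishing}

\begin{lem}\label{large}
For every bounded set $B\subset N^1(Y)_\R$ there is an $r_0$ such that $\vol_x(\xi+rE)=0$ for all $\xi\in B$ and $r\geq r_0$.
\end{lem}
\begin{proof}
This is a uniform version of \cite[Lem.~1.24]{Fu}. By continuity, it suffices to treat rational $r$ and $\mathbb Q$-divisors $D$ with fixed support and bounded coefficients. There is a nonzero $h\in\OO(X)$ with $D\leq\dv(h)$ on $Y^\circ$ for all these $D$. Choose $r_0$ such that $D+r_0E\geq\dv(h)$ along every $E_i$, again for all $D$.

If a rational function $\phi$ is a section of $mD$ on $Y^\circ\setminus E$, then $\phi h^m$ is regular on $X\setminus\{x\}$, and so on $X$. Hence $\phi$ is a section of $m(D+rE)$ on $Y^\circ$. Thus $h^1_x(m(D+rE))=0$ for all sufficiently divisible $m$.
\end{proof}

\begin{prop}\label{formula}
For every class $\xi$ and every vertical $\R$-divisor $Z$,
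\begin{equation}\label{diff}
\vol_x(\xi-Z)-\vol_x(\xi)=V(\xi,Z).
\end{equation}
Consequently
$$\frac d{ds}\Big|_{s=0}\vol_x(\xi+sE_i)=-n\,\psi_{E_i}(\xi),\qquad
\vol_x(\xi)=n\sum_i\int_0^\infty\psi_{E_i}(\xi+sE)\,ds.$$
\end{prop}
\begin{proof}
For integral $D$ and effective integral $Z$, the difference $h^1_x(m(D-Z))-h^1_x(mD)$ is the length in Lemma \ref{length}. This proves (\ref{diff}) in that case. Homogeneity, continuity and (\ref{cocycle}) give it in general.

The first formula now follows from (\ref{int}) and the continuity of $\psi_{E_i}$. These partial derivatives are continuous, so the derivative in the direction $\sum z_iE_i$ exists and equals $-n\sum z_i\psi_{E_i}$. Integrating in the direction $E$ and using Lemma \ref{large} gives the second formula.
\end{proof}

For a cone, the second formula is the one in \cite[Ex.~1.13]{Fu}.

\begin{proof}[Proof of Theorem A]
By Lemma \ref{large} and (\ref{diff}), for $\xi$ in a bounded set and a fixed large $r$ we have
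\begin{equation}\label{volV}
\vol_x(\xi)=V(\xi+rE,rE).
\end{equation}
So $\vol_x$ is semiconcave, by Proposition \ref{semi}. Compactness gives the inequality in (i) for $|\xi|+|\eta|\leq1$, and homogeneity gives it everywhere. The remaining claims in (i) are standard properties of concave functions, the last being Alexandrov's theorem. Part (ii) follows from Propositions \ref{formula} and \ref{lip}, since $Z$ pulls back to a vertical divisor.
\end{proof}

We also obtain the vanishing locus. The statement is a local counterpart of \cite[Thm.~B]{FKL}.

\begin{cor}\label{vanish}
Let $\mathcal C_i\subset N^1(Y^\circ/X)_\R$ be the open convex cone of classes $A+N$, with $A$ relatively ample and $N$ effective not containing $E_i$. Then $\vol_x(\xi)>0$ if and only if $\xi\in\bigcup_i\mathcal C_i$.
\end{cor}
\begin{proof}
By Proposition \ref{formula}, $\psi_{E_i}$ descends to $N^1(Y^\circ/X)_\R$. The locus where it is positive is the image of $\Bg^{E_i}(Y)$. This image is $\mathcal C_i$. Indeed, as $X$ is affine, a relatively ample class is the sum of a small ample class from $Y$ and an effective divisor not containing $E_i$.

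If $\xi\in\mathcal C_i$, the nonnegative function $\vol_x$ has a nonzero partial derivative at $\xi$, so $\vol_x(\xi)>0$. Conversely, suppose that $\vol_x(\xi)>0$. The integral formula gives $i$ and $s>0$ with $\xi+sE\equiv A+N$ as in the definition of $\mathcal C_i$. We can also write $\xi\equiv A'+N'$ with $A'$ relatively ample and $N'$ effective. Let $\theta\in[0,1)$ be maximal such that $(1-\theta)N'+\theta(N-sE)$ is effective. Some $E_j$ has coefficient zero in this divisor, and then $\xi\in\mathcal C_j$.
\end{proof}

\subsection{Finite generation outside a curve}

Given divisors $D_1,\dots,D_k$ and $a\in\R^k_{\geq0}$, write $D_a=\sum a_jD_j$ and $|a|=\sum a_j$.

\begin{thm}\label{fg}
Assume that $X'$ is normal, and let $D_1,\dots,D_k$ be Cartier divisors on it. Suppose that the algebra $\bigoplus_{a\in\mathbb N^k}\pi_*\OO_{X'}(D_a)$ is of finite type over $X\setminus S$, where $S\subset X$ is closed and $\dim S\leq1$. Then $a\mapsto\vol_x(D_a)$ is $C^{1,1}$ on $\R^k_{>0}$.
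\end{thm}
\begin{proof}
We may assume that $x\in S$. Embed $X$ in $\mathbb A^N$ with $x$ at the origin. Let $y$ be a linear form that is nonconstant on $X$ and on every curve in $S$. Take for $\overline X$ the normalized closure of the graph of $y$ in $\mathbb P^N\times\mathbb P^1$. Then $y$ extends to a morphism $g:\overline X\to\mathbb P^1$, which is finite on the closure $\overline S$. Also $\overline X\setminus X$ is the support of an effective very ample divisor. We denote this divisor and its pullback to $Y$ by $H$. Put $X_0=g^{-1}(\mathbb A^1)$.

Choose finitely many homogeneous sections $s_1,\dots,s_l$ over $X$, of nonzero degrees, that generate the algebra over $X\setminus S$. Pull the $D_j$ back to $Y^\circ$ and extend them to $Y$. After adding multiples of $H$, we may assume that each $D_j$ is big and that the $s_i$ extend to sections on $Y$. Let
$$\mathcal A=\bigoplus_a\mathcal A_a\subset\bigoplus_af_*\OO_Y(D_a)$$
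be the $\OO_{\overline X}$-subalgebra that they generate. We claim that there is a $b$ such that
\begin{equation}\label{van}
H^1(X_0,\mathcal A_a(jH))=0\qquad\text{for all }a\in\mathbb N^k\text{ and }j\geq b.
\end{equation}
Indeed, $\mathcal A$ is a graded module of finite type over $\OO_{\overline X}[u_1,\dots,u_l]$, where $\deg u_i=\deg s_i$. So it has a graded resolution whose terms are finite sums of shifts of modules $\OO_{\overline X}(-cH)[u_1,\dots,u_l]$. The part of degree $a$ resolves $\mathcal A_a$ by sums of line bundles $\OO_{\overline X}(-cH)$. In the first $n$ terms, $c$ ranges over a finite set independent of $a$. Serre vanishing for $X_0\to\mathbb A^1$, together with the vanishing of cohomology in degrees above $n$, gives (\ref{van}).

Fix $0\neq a\in\mathbb N^k$ and $r\in\mathbb N$. For $m\geq1$ put
$$\mathcal G=f_*\OO_Y(m(D_a+rE)),\qquad\mathcal G'=f_*\OO_Y(mD_a).$$
Let $\mathcal F\subset\mathcal G$ be the coherent subsheaf of sections that lie in $\mathcal A_{ma}$ away from $\overline S$, and let $\mathcal F'=\mathcal F\cap\mathcal G'$. Over $X$ we have $\mathcal F=\mathcal G$. Hence $\mathcal F/\mathcal F'=\mathcal G/\mathcal G'$, a sheaf supported at $x$.

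The quotient $\mathcal F'/\mathcal A_{ma}$ is supported on $\overline S$, and $\overline S\cap X_0$ is affine. With $j=m|a|$ and $m\geq b$, it follows from (\ref{van}) that $H^1(X_0,\mathcal F'(jH))=0$. So $H^0(X_0,\mathcal F(jH))$ surjects onto $\mathcal G/\mathcal G'$, and therefore
$$\frac{H^0(X_0,\mathcal G(jH))}{H^0(X_0,\mathcal G'(jH))}\simeq\mathcal G/\mathcal G'.$$
Apply Lemma \ref{length} to the left side, for $g\circ f$ and the point $0\in\mathbb P^1$. Apply it to the right side, for $f$ and the point $x$. We get
$$V^{g\circ f}(D_a+|a|H+rE,\,rE)=V^f(D_a+rE,\,rE).$$
By homogeneity and continuity, this holds for all $a\in\R^k_{>0}$ and $r>0$. Fix $r$ large and let $a$ vary in a bounded set. The right side is $\vol_x(D_a)$ by (\ref{volV}), and the left side is $C^{1,1}$ by Proposition \ref{curve}.
\end{proof}

\begin{proof}[Proof of Theorem B, except for case (d)]
By homogeneity, the stated estimate follows once $\vol_x$ is $C^{1,1}$ on $N^1(X'/X)_\R$. Take for $D_1,\dots,D_k$ Cartier divisors forming a basis, together with their negatives. Pull them back to the normalization of $X'$. We check the hypothesis of Theorem \ref{fg}.

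(a), (c). The algebra is of finite type wherever $\pi$ is an isomorphism. As $X$ is normal, $\pi$ is an isomorphism outside a closed subset of dimension at most $n-2$. This settles (a) and the first case of (c). In the Fano type case, small rational multiples of the $D_j$ are relatively $\mathbb Q$-linearly equivalent to klt adjoint divisors with a common ample part. Finite generation is then \cite[Cor.~1.1.9]{BCHM}.

(b). Pull the $D_j$ back to $Y^\circ$, and replace $X'$ by $Y^\circ$. It suffices to prove finite generation near each of the finitely many points $\eta$ of codimension two over which $\pi$ is not an isomorphism.

Over $\Spec\OO_{X,\eta}$ we have relative Zariski decompositions $D_a=P_a+N_a$, with $N_a$ effective and supported on the finitely many exceptional curves. They are linear in $a$ on each cone of a finite rational simplicial subdivision of $\R^k_{\geq0}$. Extend $N_a$ to $X'$ by closure, and put $P_a=D_a-N_a$. In one such cone, choose integral generators at which $N_a$ is integral, and let $\Lambda$ be the semigroup they span.

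Since $\OO_{X,\eta}$ is a rational surface singularity, the nef divisors $P_a$ at these generators are globally generated over $\eta$, by \cite[Thm.~12.1]{Li}. They are then globally generated over an affine neighborhood $U$ of $\eta$. For $a\in\Lambda$ we have
$$H^0(\pi^{-1}U,D_a)=H^0(\pi^{-1}U,P_a),$$
because vanishing along $N_a$ can be tested over $\eta$. The section ring of finitely many globally generated line bundles is finitely generated. So the part of our algebra graded by $\Lambda$ is finitely generated over $U$. The part graded by the whole cone is a finite module over it, since each of its finitely many coset summands embeds into it by multiplication with a nonzero section. As there are finitely many cones, (b) follows.

Finally, for arbitrary $\pi$, any $\pi$-ample class is interior to a cone spanned by finitely many $\pi$-very ample divisors. Theorem \ref{fg} applies to their pullbacks to the normalization, with $S=\emptyset$.
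\end{proof}

\subsection{Quasi-homogeneous singularities}

In this case no finite generation is needed. The lower bound comes from the weight decomposition.

\begin{proof}[Proof of Theorem B, case (d)]
Write $X=\Spec R$. We may assume that the weights of $R$ have greatest common divisor one. The lowest weight of a function then defines a divisorial valuation $v$, that of the weighted blow-up of $x$. By \cite{Su} and equivariant resolution, we can choose $Y^\circ$ equivariantly, with $v=\ord_{E_1}$. Every line bundle on $Y^\circ$ can be linearized, so every divisor is linearly equivalent to an invariant one.

For $a>0$, consider the function
$$W_a(\xi)=\vol_x(\xi-aE_1)-\vol_x(\xi)=V(\xi,aE_1)$$
on $N^1(Y^\circ/X)_\R$. We first show that it is $C^{1,1}$. It is semiconcave by Proposition \ref{semi}, and its derivatives along the $E_i$ are locally Lipschitz by Theorem A. By Lemma \ref{calc}, it is enough to find directions of convexity that span the space together with the $E_i$.

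Let $A$ be a linearized very ample line bundle on $Y^\circ$. It is generated by homogeneous sections $s_i$, of weights $w_i\leq w$ say. Choose $N$ and elements $z_j\in R_N$ whose only common zero is $x$. The sections $s_i^Nz_j^{w-w_i}$ of $NA$ all have the same weight, and they have no common zero outside $E$. Two general linear combinations of them have divisors $G+Z$ and $G'+Z$. Here $Z$ is vertical, while $G\sim G'$ are invariant and effective, with no vertical component and no common component. As $A$ varies, these $G$ and the $E_i$ span $N^1(Y^\circ/X)_\R$.

For an invariant integral divisor $D$, the space $M(D)=H^0(Y^\circ,D)\subset\mathbb C(X)$ is the direct sum of its weight spaces $M(D)_k$. The valuation $v$ of an element is the lowest weight occurring in it. Thus, for a positive integer $a$,
$$\lambda(D):=\dim\frac{M(D)}{M(D-aE_1)}=\sum_{k<a-\ord_{E_1}D}\dim M(D)_k.$$
Inside $M(D+G+G')_k$, the subspaces $M(D+G)_k$ and $M(D+G')_k$ meet in $M(D)_k$. Hence
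$$\lambda(D+G+G')+\lambda(D)\geq\lambda(D+G)+\lambda(D+G').$$
Apply this to $mD$, $ma$, $mjG$ and $mjG'$, and let $m\to\infty$. By Lemma \ref{length},
$$W_a(D+2jG)+W_a(D)\geq2W_a(D+jG)\qquad(j\in\mathbb N).$$
By homogeneity and continuity, every $W_a$ is convex in the direction $G$. So $W_a$ is $C^{1,1}$.

It remains to express $\vol_x$ through these functions. Let $D$, $h$ and $r$ be as in the proof of Lemma \ref{large}, and suppose that $R$ is generated in weights at most $e$. If $\phi$ is a section of $m(D+rE-(a+r)E_1)$, then $\phi h^m\in R$ and $v(\phi h^m)\geq ma$. So $\phi h^m$ lies in the $\lceil ma/e\rceil$-th power of the maximal ideal. This gives
$$\ord_{E_i}\phi\geq m\,(a/e-\ord_{E_i}h)\qquad\text{for all }i.$$
If $a$ is large, independently of $D$ and $m$, then $\phi$ is a section of $m(D-aE_1)$. Therefore
$$\vol_x(\xi+rE-(a+r)E_1)=\vol_x(\xi-aE_1)$$
for $\xi$ in a given bounded set. Since $\vol_x(\xi+rE)=0$ on that set, we conclude that $\vol_x(\xi)=W_{a+r}(\xi+rE)-W_a(\xi)$ there.
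\end{proof}

\subsection{Sharpness}

\begin{exap}\label{sharp}
Let $X=\mathbb A^n$, with $x$ the origin. Let $X'$ be the smooth toric variety obtained by star subdivision at $(1,\dots,1)$ and then at $(2,1,\dots,1)$. Denote the corresponding divisors by $E_1$ and $E_2$. The map $\pi$ is an isomorphism outside $x$.

Put $D_s=-E_1-(1+s)E_2$, and for $u\in\R^n$ write $\sigma=u_2+\dots+u_n$. By \cite[Ex.~1.3]{Fu}, $\vol_x(D_s)$ is $n!$ times the volume of
$$\{u\in\R^n_{\geq0}:\ u_1+\sigma<1\ \text{ or }\ 2u_1+\sigma<1+s\}.$$
For $s\leq0$ this set is the unit simplex. For $0<s<1$, the additional part lies over the triangle in the $(u_1,\sigma)$-plane with vertices $(0,1)$, $(0,1+s)$ and $(s,1-s)$. This triangle has area $s^2/2$, and Lebesgue measure pushes forward with density $\sigma^{n-2}/(n-2)!$. Hence
$$\vol_x(D_s)=1+\binom n2\max(s,0)^2+O(|s|^3),$$
which is not twice differentiable at $s=0$.
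\end{exap}

\section{Failure of local Fujita approximation}

In this section we prove Theorem C. We use a split vector bundle over an abelian surface, a source of examples that goes back to Cutkosky \cite{Cu}. The essential feature is that the degrees of the sections of $pD$ are bounded by a hyperbola. A divisor of the same kind on a product of two curves is used in \cite{R1} to produce symbolic powers of superlinear regularity.

\begin{proof}[Proof of Theorem C]
Let $C$ be an elliptic curve. On $C\times C$, let $F_1$ and $F_2$ be fibers of the two projections, let $\Delta$ be the diagonal, and put $\mathcal P=\Delta-F_1-F_2$. Then
$$(p\mathcal P+sF_1+lF_2)^2=2(sl-p^2).$$
Let $s,l\geq0$. Effective divisors on an abelian surface are nef, so $p\mathcal P+sF_1+lF_2$ has sections only if $sl\geq p^2$. If $sl>p^2$, it is ample and $h^0=sl-p^2$.

Set $e=n-4$ and $B=C\times C\times\mathbb P^e$. Let $H_1$ be the sum of $F_1$ and the hyperplane class, and let $H_2=F_2$. Define
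$$X'=\Spec_B\bigoplus_{s,l\geq0}\OO_B(sH_1+lH_2),\qquad X=\Spec\bigoplus_{s,l\geq0}H^0(B,sH_1+lH_2).$$
Then $X$ is the product of the cones over $(C\times\mathbb P^e,H_1)$ and $(C,H_2)$. It is normal of dimension $n$, and $\pi:X'\to X$ is the product of their standard resolutions. Let $x$ be the pair of vertices. Its fiber is the zero section $G_1\cap G_2$, where $G_1$ and $G_2$ are the two coordinate divisors of the rank two bundle $X'\to B$.

Let $D$ be the pullback of $\mathcal P$. The fiber over $x$ has codimension two in the smooth variety $X'$, so sections extend across it. Thus $h^1_x(mD)=0$ for all $m$, and $\vol_x(D)=0$. The fractional ideal $I_p=\pi_*\OO_{X'}(pD)$ is
$$I_p=\bigoplus_{s,l\geq0}H^0(B,p\mathcal P+sH_1+lH_2).$$
A section of bidegree $(s,l)$ has divisor $sG_1+lG_2$ plus a pullback from $B$.

Fix $p\geq3$. Let $W\to X'$ be a resolution on which $I_p\cdot\OO_W=\OO_W(P)$ is invertible. By \cite[Rem.~1.33, Cor.~1.8]{Fu}, $\mult(I_p)=\vol_x(P)$. We exhibit many sections of $kP$ away from the fiber over $x$ that do not extend across it.

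First, $p\mathcal P+2F_2$ has degree two on the fibers of the first projection, so it is relatively base point free. Hence $p\mathcal P+s_0H_1+2H_2$ is base point free for $s_0\gg0$. Likewise $p\mathcal P+2H_1+l_0H_2$ is base point free for $l_0\gg0$. So the base ideal of $pD$ contains
$$\OO_{X'}(-s_0G_1-2G_2)+\OO_{X'}(-2G_1-l_0G_2).$$
Outside $G_1\cap G_2$, this ideal contains $\OO_{X'}(-2G_1-2G_2)$. Therefore every section of $kpD$ of bidegree $(s,l)$ with $s,l\geq2k$ is a section of $kP$ away from the fiber over $x$.

Second, let $w$ be the monomial valuation at the generic point of $G_1\cap G_2$ with $w(G_1)=6$ and $w(G_2)=p^2$. Its value on a section is the least $6s+p^2l$ among the bidegrees that occur in it. Every bidegree occurring in $I_p$ has $sl\geq p^2$. Since $l$ is a positive integer,
$$6s+p^2l\geq p^2\Big(\frac6l+l\Big)=5p^2+p^2\,\frac{(l-2)(l-3)}l\geq5p^2.$$
So every global section of $kP$, viewed as a section of $kpD$, has $w\geq5p^2k$.

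It follows that $h^1_x(kP)$ is at least the sum of the dimensions
$$(sl-k^2p^2)\binom{s+e}e$$
over all integers $s,l\geq2k$ with $sl>k^2p^2$ and $6s+p^2l<5p^2k$. Substitute $s=kp^2\sigma$ and $l=k\lambda$. The last two conditions define the nonempty bounded open set
$$\Theta=\{(\sigma,\lambda)\in\R^2_{>0}:\ \sigma\lambda>1,\ 6\sigma+\lambda<5\}.$$
On $\Theta$ we have $\lambda>2$ and $\sigma>1/3$. As $p\geq3$, the conditions $s,l\geq2k$ are then automatic. Letting $k\to\infty$ in the resulting Riemann sums, we obtain
$$\mult(I_p)\geq p^{4+2e}\cdot\frac{n!}{e!}\int_\Theta(\sigma\lambda-1)\,\sigma^e\,d\sigma\,d\lambda.$$
The integral is positive and independent of $p$, and $4+2e=2n-4$.
\end{proof}

\section{Questions}

\paragraph{1. Differentiability in general.} By Theorem A and Lemma \ref{calc}, full $C^{1,1}$ regularity is equivalent to a lower bound on second differences in ample directions. Our arguments give this bound only under the hypotheses of Theorems B and \ref{fg}. The first case they miss is a fourfold with non-rational singularities along a surface.

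\begin{quest}
Is $\vol_x$ differentiable, or even $C^{1,1}$, on $N^1(X'/X)_\R$ for every $\pi$?
\end{quest}

\paragraph{2. Approximation on threefolds.} The construction in section three needs an abelian surface and two gradings, so it starts in dimension four.

\begin{quest}
If $n=3$, does $\mult(\pi_*\OO_{X'}(pD))/p^3$ converge to $\vol_x(D)$ for every Cartier divisor $D$?
\end{quest}

\end{document}
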